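\documentclass[prl,aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\popt}{p_{\mathrm{opt}}}

\begin{document}

\title{Optimal scaling of linear-optical controlled phase gates with arbitrary ancillas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how the best success probability of a post-selected linear-optical controlled phase gate scales with the phase $\varphi$, the number of qubits $n$ and the error $\epsilon$, allowing any ancillas but no feed-forward. For two qubits, the known optimum for vacuum ancillas is exceeded at every nonzero phase. One ancilla photon gives a probability of at least $9/64$. Entangled ancillas reduce the failure probability at small phases from order $\sqrt\varphi$ to order $\varphi$, which is optimal. For $n$ qubits, a fixed phase and small $\epsilon$, the optimum is $\exp[-\Theta(\min\{n,\sqrt{n\ln(1/\epsilon)}\})]$, and single-photon ancillas attain this scaling.
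\end{abstract}

\maketitle

Linear optics entangles photons by means of interference and measurement, so its gates succeed only part of the time. Feed-forward can make them nearly deterministic \cite{klm}. Many experiments, however, use a fixed interferometer and discard the failed runs. Their rates are governed by the trade-off between what a gate does and how often it succeeds.

In this work, we study that trade-off for the controlled phase gate on $n\ge2$ dual-rail qubits,
\begin{equation}
U=1+\kappa\,|1,\dots,1\rangle\langle1,\dots,1|,\qquad \kappa=e^{i\varphi}-1,
\end{equation}
with $\varphi\in(0,\pi]$. Small phases are needed in the quantum Fourier transform, and $\varphi=\pi$ gives the Toffoli gates up to single-qubit operations.

Lemr {\it et al.} \cite{lemr} built a tunable two-qubit gate whose success probability can be written as
\begin{equation}
p_0=\Big(1+|\kappa|+\sqrt{|\kappa|(2-|\kappa|)}\Big)^{-2}.
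\label{p0}
\end{equation}
It had been proved optimal for ancillas in the vacuum \cite{kieling}. At the single phase $\varphi=\pi$, Baldazzi and Pavesi raised $1/9$ to about $0.15$ with ancilla photons \cite{bal}, and $1/4$ is possible if outcome-dependent corrections are allowed \cite{pittman}. For more qubits, Refs.~\cite{toffoli,kieling} were followed by the scheme of Ref.~\cite{gliniasty}, which succeeds with probability of order $4^{-n}$ at fixed phase. Knill asked for the optimum with helper photons and without feedback, and gave constant bounds for sign gates \cite{knill}. Bounds for arbitrary ancillas have been obtained for single-mode gates \cite{eisert}.

Here we exceed Eq.~(\ref{p0}) at all phases and show that a small error removes the exponential decay in $n$. We also prove an upper bound with matching scaling that holds for all ancillas. The work is entirely theoretical.

{\it Theoretical framework:}
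A static gate is one passive network acting on the $2n$ signal modes and on auxiliary modes, which may be in any state independent of the input. A run is accepted if every qubit carries one photon at the output and the auxiliary photon counts lie in a prescribed set. No correction is applied. Let $\cE$ be the completely positive map of the accepted runs. The gate has success probability $p$ and error $\epsilon$ if
\begin{equation}
\|\cE(X)-p\,UXU^\dagger\|_1\le\epsilon p\,\|X\|_1
\label{def}
\end{equation}
for all operators $X$. Let $\popt(n,\varphi,\epsilon)$ be the supremum of such $p$. The preparation of the ancillas is not counted. Throughout, $c$ and $C$ are positive absolute constants that may change from line to line.

{\bf Theorem 1.} For every $\varphi\in(0,\pi]$ there is an exact two-qubit gate with one ancilla photon and $p\ge9/64$. Moreover,
\begin{equation}
\popt(2,\varphi,0)\ge\Big(\cos\frac\varphi4+e^2\sin\frac\varphi4\Big)^{-2}.
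\label{zz}
\end{equation}
Consequently $\popt(2,\varphi,0)>p_0$ on all of $(0,\pi]$.

{\bf Theorem 2.} For all $n\ge2$, $\varphi\in(0,\pi]$ and $0\le\epsilon\le c\varphi$,
\begin{equation}
\big(1+\varphi e^{CK}\big)^{-2}\le\popt\le\big(1+\varphi e^{cK}\big)^{-c},
\label{main}
\end{equation}
where
\begin{equation*}
K=\min\big\{n,\sqrt{n\ln(\varphi/\epsilon)}\big\}.
\end{equation*}
The upper bound holds for any measurement of the auxiliary outputs. For fixed $\varphi$, a probability $e^{-O(K)}$ is reached with $O(K)$ single photons and one accepted pattern.

Thus $\popt=e^{-\Theta(K)}$ at fixed $\varphi$, and $1-\popt=\Theta(\varphi)$ at fixed $n$.

The constructions use two standard facts. Any mode matrix of norm at most one can be realized with extra modes that enter and leave in the vacuum \cite{kieling}. A beam splitter of amplitude transmissivity $t$ preserves the photon numbers $(j,N)$ with amplitude
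\begin{equation}
t^{j+N-2}\,[\,t^2-jN(1-t^2)\,]\qquad\text{if }\min(j,N)\le1.
\label{bs}
\end{equation}

{\it Details of the one-photon gate:}
The logical-0 rails bypass the interferometer. A first beam splitter resolves the two logical-1 rails into the modes $(\cos b,\sin b)$ and $(-\sin b,\cos b)$. The second of these modes acquires the phase factor $-e^{i\theta}$ per photon. The first meets the ancilla photon on a beam splitter of transmissivity $t$, behind which one photon must be detected. By Eq.~(\ref{bs}), its components with $0,1,2$ photons are multiplied by $t,-t\alpha,-t\beta$, where
\begin{equation*}
\alpha=(1-2t^2)/t,\qquad\beta=2-3t^2 .
\end{equation*}
A last beam splitter sends the two modes to $(\cos a,\sin a)$ and $(-\sin a,\cos a)$.

Put $P=\cos a\cos b$ and $Q=\sin a\sin b$. Since $P\pm Q=\cos(a\mp b)$, any $P,Q\ge0$ with $P+Q\le1$ can be set. The input $|1,1\rangle$ has components $(\sin 2b/\sqrt2,\cos2b,-\sin2b/\sqrt2)$ on the occupations $(2,0),(1,1),(0,2)$ of the two modes. The post-selected gate is therefore diagonal, with
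\begin{align*}
u_{00}&=t,\\
u_{10}&=-t(\alpha P+e^{i\theta}Q),\qquad u_{01}=-t(\alpha Q+e^{i\theta}P),\\
u_{11}&=t\big[2PQ(e^{2i\theta}-\beta)+\alpha e^{i\theta}(2P^2+2Q^2-1)\big].
\end{align*}
Suppose that $|u_{01}|=|u_{10}|$ and that $\chi=u_{00}u_{11}/(u_{01}u_{10})$ has modulus one. We equalize the moduli by attenuating either both 0-rails or both 1-rails. Local phase shifts then give $U$, with
\begin{equation}
e^{i\varphi}=\chi,\qquad\sqrt p=\min\{t,|u_{01}|^2/t\}.
\label{amp}
\end{equation}

{\it Gate operation:}
We follow a continuous path of such settings from $\chi\to1$ to $\chi=-1$, keeping $\sqrt p\ge3/8$. Since $\theta\mapsto-\theta$ conjugates $\chi$, this yields every $\varphi\in(0,\pi]$. Write $x=\cos\theta$.

(i) Take $t=1/2$ and $P+Q=1$. Then $\alpha=1$, so $|u_{01}|=|u_{10}|$. With $Y=1/(PQ)-2+2x$,
\begin{equation*}
\chi=1-\frac{4+5x-9i\sin\theta}{2Y},\qquad
\sqrt p=\frac{Y}{2(Y+2-2x)} .
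\end{equation*}
The condition $|\chi|=1$ fixes
\begin{equation*}
Y=\frac{97/4+10x-14x^2}{4+5x}.
\end{equation*}
This respects $0<PQ\le1/4$ for $-4/5<x\le x_1$, where $x_1$ is the positive root of $24x^2+8x=65/4$. We have $\chi\to1$ as $x\to-4/5$, and $P=Q=1/2$ at $x_1$. The inequality $\sqrt p\ge3/8$ means $Y\ge6(1-x)$, which reduces to $(4x+1/2)^2\ge0$.

From now on $P=Q$. With $R=1+\alpha^2+2\alpha x$, Eq.~(\ref{amp}) gives $\sqrt p=t\min\{1,P^2R\}$, and $|\chi|=1$ becomes
\begin{equation}
\Big[\frac{\alpha}{P^2}-4\alpha+2(\beta-1)x\Big]^2=R^2-4(1+\beta)^2(1-x^2).
\label{unit}
\end{equation}

(ii) Keep $P=1/2$ and lower $t^2$ from $1/4$ to $3/20$. Equation~(\ref{unit}) reads $4(1+\beta)^2-16\beta x^2-R^2=0$. Its left side decreases strictly on $[0,1]$. It is negative at $x=1$, and positive at $x=0$ because $2(1+\beta)\ge9/2>1+\alpha^2$. Hence there is a unique root, which starts at $x_1$ and moves continuously to a value $x_2$.

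If $x\ge1/2$, then $tR\ge3t\alpha\ge3/2$. Otherwise $R^2>4(1+\beta+\beta^2)\ge61/4$, and again $tR>3/2$. As $t>3/8$, both cases give $\sqrt p\ge3/8$.

(iii) Keep $t^2=3/20$ and raise $x$ from $x_2$ to $1$. Choose $P$ so that the bracket in Eq.~(\ref{unit}) is the nonnegative square root of the right side. By the monotonicity used in (ii), that side is at least $4(\beta-1)^2x^2$, so $P\le1/2$. The condition $P^2R\ge1$ is equivalent to
\begin{equation*}
[\alpha(R-4)+2(\beta-1)x]^2\ge R^2-4(1+\beta)^2(1-x^2).
\end{equation*}
Here $\alpha^2=49/15$ and $\beta=31/20$. The difference of the two sides exceeds $19.1x^2-23.5x+8$, whose discriminant is negative. Thus $p=3/20$ throughout this stage, which ends at $\chi=-1$. This proves the first claim of Theorem~1.

{\it Entangled probes:}
Let $s_i\in\{0,1\}$ be the occupation of the 0-rail of qubit $i$. Couple each 0-rail to its own probe mode with $t^2=N/(N+1)$, and attenuate each 1-rail by $t$. Post-selection, together with vacuum at the spare ports of the attenuators, preserves all photon numbers. If probe $i$ holds $\nu_iN$ photons, Eq.~(\ref{bs}) gives the factor $t^{\nu_iN+1}(1-\nu_is_i)$.

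Expand a desired diagonal operator as a finite sum over vectors $\nu$ of nonnegative integers,
\begin{equation*}
u(s)=\sum_\nu w_\nu\prod_i(1-\nu_is_i).
\end{equation*}
We realize the sum by the usual linear-combination method \cite{eisert,lcu}. Put $|\nu|=\sum_i\nu_i$, $\tilde w_\nu=w_\nu t^{-N|\nu|}$ and $W=\sum_\nu|\tilde w_\nu|$. Prepare the probes in $\sum_\nu(|\tilde w_\nu|/W)^{1/2}|N\nu\rangle$. Project them on the state $|\gamma\rangle$ with the same moduli and with phases $-\arg w_\nu$. The result is $t^nu/W$, so that as $N\to\infty$
\begin{equation}
p\to\Big(\sum_\nu|w_\nu|e^{|\nu|/2}\Big)^{-2}.
\label{lcu}
\end{equation}

The projection can be made by photon counting, using the programmable measurement of Chabaud {\it et al.} \cite{chabaud}. Add $J-1$ registers in a state $|\gamma'\rangle$. The cyclic shift of all $J$ registers is a permutation of modes, diagonalized by Fourier interferometers, so the counts behind them reveal its eigenvalue. Averaging over the shifts shows that eigenvalue one corresponds to the measurement operator
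\begin{equation*}
J^{-1}+(1-J^{-1})|\gamma'\rangle\langle\gamma'|
\end{equation*}
on the probes. With $\gamma'=\gamma$ this approximates the projection as $J\to\infty$.

If the sum has only two terms, the gate can be made exact at finite $J$. The probes then remain in a two-dimensional space. Choose $\gamma'\perp\gamma$ in that space and accept the eigenvalues other than one. The measurement operator is exactly $(1-J^{-1})|\gamma\rangle\langle\gamma|$.

{\it Results for two qubits:}
Up to local phases, $U$ equals
\begin{equation*}
\cos\frac\varphi4+i\sin\frac\varphi4\,(1-2s_1)(1-2s_2).
\end{equation*}
This has two terms, and Eq.~(\ref{lcu}) gives Eq.~(\ref{zz}). For $\varphi\le\pi/3$ we have $|\kappa|=4\sin\frac\varphi4\cos\frac\varphi4\le1$ and $4\cos\frac\varphi4>e^2/2$. Hence
\begin{equation*}
\cos\frac\varphi4+e^2\sin\frac\varphi4<1+2|\kappa|\le p_0^{-1/2}.
\end{equation*}
For $\varphi\ge\pi/3$ we have $1\le|\kappa|\le2$. The function $p_0^{-1/2}$ is concave in $|\kappa|$ and equals $3$ at both ends, so $p_0\le1/9<9/64$. This completes the proof of Theorem~1.

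Table~\ref{tab} evaluates the formulas at the nonzero phases measured in Ref.~\cite{lemr}. At $\varphi=\pi$ no improvement on Ref.~\cite{bal} is claimed.

\begin{table}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\varphi$ & $p_0$ & this work & scheme\\ \hline
$0.05\pi$ & 0.348 & 0.602 & probes\\
$0.125\pi$ & 0.210 & 0.338 & probes\\
$0.25\pi$ & 0.133 & 0.170 & probes\\
$0.5\pi$ & 0.090 & 0.169 & one photon, (i)\\
$0.75\pi$ & 0.088 & 0.150 & one photon, (iii)\\
$\pi$ & 0.111 & 0.150 & one photon, (iii)\\
\end{tabular}
\end{ruledtabular}
\caption{Success probabilities of exact two-qubit gates. The probe values are limits for $N,J\to\infty$.}
\label{tab}
\end{table}

{\it Results for many qubits:}
The exact gate $1+\kappa\prod_i(1-s_i)$ also has two terms. It gives $\popt\ge(1+|\kappa|e^{n/2})^{-2}$, which is the lower bound in Eq.~(\ref{main}) for $\epsilon=0$.

For approximate gates we use a known result \cite{degree}: for $2^{-n}\le\delta\le1/3$ there is a real polynomial $q$ of degree $O(\sqrt{n\ln(1/\delta)})$ with $|q(0)-1|\le\delta$ and $|q(k)|\le\delta$ for $k=1,\dots,n$. Degree $n$ allows $\delta=0$. With $\delta=\epsilon/(6\varphi)$ we thus obtain a degree $d\le n$ with $d=O(K)$. Write
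\begin{equation}
q(k)=\sum_{l=0}^d q_l\binom kl\Big/\binom nl .
\label{q}
\end{equation}
For $y\in[0,1]$, the polynomial $\sum_lq_ly^l$ is the mean of $q(k)$ over a binomial distribution, so its modulus is at most $2$. By Bernstein's inequality it is at most $2(3+2\sqrt2)^d$ on the ellipse $|y|+|y-1|\le3$, which contains the unit disc. Cauchy's estimate gives $|q_l|\le2\cdot6^d$.

Put $k=\sum_is_i$ and $u=1+\kappa q(k)$, so that $\|u-U\|\le\epsilon/6$. The ratio of binomials in Eq.~(\ref{q}) is an average of products of $l$ variables $s_i=1-(1-s_i)$. Each product contributes $(1+\sqrt e)^l\le3^l$ to the sum in Eq.~(\ref{lcu}). That sum is therefore at most $1+3\varphi\,18^d$. Taking $N$ and then $J$ large proves the lower bound in Eq.~(\ref{main}) for $\epsilon>0$.

{\it Single-photon ancillas:}
At fixed $\varphi$ the probes are unnecessary. Let $\hat N$ count the photons in the uniform superposition of the $n$ 0-rails. In a basis state with $k$ occupied 0-rails,
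\begin{equation}
\Big\langle\binom{\hat N}{l}\Big\rangle=\frac{(k)_l}{n^l}\le1,
\label{mom}
\end{equation}
where $(k)_l=k(k-1)\cdots(k-l+1)$. If the 1-rails are untouched, post-selection retains only the diagonal elements of an operator on the 0-rails. So $B(\hat N)$ acts as $u$, where
\begin{equation*}
B(j)=1+\kappa\sum_{l=0}^dq_l\frac{n^l}{(n)_l}\binom jl .
\end{equation*}
Since $n^l/(n)_l\le e^l$ and $\sum_{l\le d}\binom jl\le4^d(5/4)^j$, we have $|B(j)|\le e^{O(d)}(5/4)^j$. Equation~(\ref{mom}) gives $\langle(3/2)^{\hat N}\rangle\le2$. Setting $B(j)$ to zero for $j>L$ thus changes $u$ by at most $e^{O(d)}(5/6)^L$, and not at all if $L=n$. The change is at most $\epsilon/6$ for some
\begin{equation*}
L=\min\{n,O(d+\ln(1/\epsilon))\}=O(K).
\end{equation*}

We implement the truncated operator by a form of quantum scissors, programmed through the roots of a polynomial \cite{scissors}. Factor
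\begin{equation*}
\sum_{j=0}^L B(j)\frac{(Ly)^j}{j!}=\mu\prod_{i=1}^L(a_i+b_iy),
\end{equation*}
with $\max(|a_i|,|b_i|)=1$. By Jensen's formula, $|\mu|$ is the geometric mean of the modulus on $|y|=1$. Hence $|\mu|\le e^L\max_{j\le L}|B(j)|$.

Act on the uniform mode and $L$ single photons with
\begin{equation*}
\begin{pmatrix}0&r^T\\ r&\mathrm{diag}(a_i/4)\end{pmatrix},\qquad r_i^2=\frac{b_i}{4L},
\end{equation*}
whose norm is at most $3/4$. Accept one photon in each of the $L$ ancilla outputs. For $j$ signal photons, the permanent gives $j!$ times the coefficient of $z^j$ in $\prod_i(a_i/4+r_i^2z)$. This amplitude is $4^{-L}B(j)/\mu$ for $j\le L$ and zero otherwise. The gate has error at most $\epsilon$ and $p=16^{-L}|\mu|^{-2}\ge e^{-O(K)}$.

{\it Trade-off in success probabilities:}
It remains to prove the upper bound. We first show that a successful network is close to a product of single-qubit unitaries. Related stability results are known for permanents \cite{stability}. We then continue a matrix element of the gate to complex input states and argue as in the polynomial method \cite{beals,degree}.

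Fix any gate obeying Eq.~(\ref{def}) and put
\begin{equation*}
\ell=-\ln[p(1-\epsilon)]\ge0 .
\end{equation*}
Every eigenstate of $U$ is returned with probability at least $e^{-\ell}$. Let $M$, with $\|M\|\le1$, be the signal-to-signal block of the network, and $M_{ij}$ its $2\times2$ blocks. Let $\Lambda(\rho)$ be the signal output without any conditioning. For a displacement $D(g)$, $g\in\mathbb C^{2n}$, and a product input $\psi=\bigotimes_i\psi_i$,
\begin{equation}
\Tr[\Lambda(\psi)D(g)]=\eta(g)\prod_ie^{-\|h_i\|^2/2}\big(1-|\langle\psi_i|h_i\rangle|^2\big).
\label{char}
\end{equation}
Here $h=M^\dagger g$, with blocks $h_i\in\mathbb C^2$. The ancillas enter only through $\eta$, the expectation of a displacement in their state. It obeys $|\eta|\le1$ and does not depend on $\psi$.

If operators $O_i\ge0$ act on the modes of qubit $i$ and conserve their total photon number, conditioning can only lower the expectation of their product:
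\begin{equation}
\Tr\Big[\cE(\psi)\bigotimes_iO_i\Big]\le\Tr\Big[\Lambda(\psi)\bigotimes_iO_i\Big].
\label{test}
\end{equation}

We need one probabilistic tool, the Hanson--Wright inequality \cite{hw}. For independent centered real $X_i$ of subgaussian norm at most $\sigma$, and real $A$ with $\sigma^2\|A\|\le c$, its exponential form is
\begin{equation*}
\ln\Ex\,e^{X^TAX}\le\Ex\,X^TAX+C\sigma^4\|A\|_F^2,
\end{equation*}
where $\|\cdot\|_F$ is the Frobenius norm. Let $\zeta_i$ be independent, uniform on the unit circle with probability $\omega_i$, and zero otherwise. Write $\zeta_i$ as a uniform phase times a symmetric $X_i\in\{0,\pm1\}$ and condition on the phases. The subgaussian norm of $X_i$ tends to zero with $\omega_i$. Hence there is an absolute $\omega\in(0,1/10]$ such that
\begin{equation}
\ln\Ex\,e^{\zeta^\dagger A\zeta}\le\sum_i\omega_iA_{ii}+C\|A\|_F^2
\label{hw}
\end{equation}
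whenever all $\omega_i\le\omega$ and $A$ is Hermitian with $\|A\|\le31$.

{\bf Lemma 1.} $\Delta:=\sum_i(1-\|M_{ii}\|_F^2/2)\le C\ell$.

{\it Proof.} Choose a set $I$ of qubits and one rail $e_i$ of each. Let $\Pi$ project on all modes of $I$. Let $A$ be the compression of $1-M\Pi M^\dagger$ to the chosen rails, so that $0\le A\le1$. Under uniformly random choices, qubit $i$ is included with probability $1/2$, and $A_{ii}$ then has mean at least $(1-\|M_{ii}\|_F^2/2)/2$. Fix a choice with $\Tr A\ge\Delta/4$.

Let $\bar D_i$ be the average of $D(\zeta e_i)$ over $|\zeta|=1$. It is a Hermitian contraction, diagonal in the Fock basis. It equals $e^{-1/2}$ on the empty rail and $0$ on the singly occupied rail. For a computational basis input and $i\in I$, set
\begin{equation*}
O_i=\begin{cases}1-2\sqrt e\,\omega\bar D_i&\text{if $e_i$ is occupied},\\
1-2\omega+2\sqrt e\,\omega\bar D_i&\text{otherwise},\end{cases}
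\end{equation*}
and set $O_i=1$ outside $I$. These operators are positive and equal one on that input. The right side of Eq.~(\ref{test}) is therefore at least $e^{-\ell}$.

Expand it in displacements $g=\sum_{i\in I}\zeta_ie_i$, insert Eq.~(\ref{char}), and average over all basis inputs. For each $g$ the average factorizes over the qubits. A qubit outside $I$ contributes a factor of modulus at most $1$, and one with $\zeta_i=0$ at most $1-\omega$. For $|\zeta_i|=1$ the two inputs enter with opposite signs, which leaves at most
\begin{equation*}
\omega\|h_i\|^2e^{(1-\|h_i\|^2)/2}\le\omega\,e^{(\|h_i\|^2-1)/2}.
\end{equation*}
With $\omega_i=\omega$ it follows that
\begin{equation*}
e^{-\ell}\le\Ex\,e^{(\|\Pi h\|^2-\|g\|^2)/2}\le\Ex\,e^{-\lambda\zeta^\dagger A\zeta}
\end{equation*}
for $0<\lambda\le1/2$. Since $\|A\|_F^2\le\Tr A$, Eq.~(\ref{hw}) gives $\ell\ge(\lambda\omega-C\lambda^2)\Tr A$. A small constant $\lambda$ finishes the proof. $\square$

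Take polar decompositions $M_{ii}=V_i|M_{ii}|$ with $V_i$ unitary, and write $(\bigoplus_iV_i^\dagger)M=1+E$. Then $\|E\|\le2$ and $E_{ii}=|M_{ii}|-1\le0$. Because $1+E$ is a contraction,
\begin{equation}
\begin{split}
\sum_i\|E_{ii}\|&\le-\Tr E\le2\Delta,\\
\|E\|_F^2&\le-2\Tr E\le4\Delta .
\end{split}
\label{E}
\end{equation}

{\bf Lemma 2.} Let $T_i$ be positive $2\times2$ matrices whose smaller eigenvalue is at least $1-\omega/2$ times the larger. For every product input, normalized or not,
\begin{equation*}
\Tr\Big[\cE(\psi)\bigotimes_iT_i\Big]\le e^{C\ell}\prod_i\langle\psi_i|V_i^\dagger T_iV_i|\psi_i\rangle .
\end{equation*}

{\it Proof.} Appending the $V_i^\dagger$ to the network reduces the claim to $V_i=1$ and $M=1+E$. By homogeneity, take $\|\psi_i\|=1$ and $T_i=1-\xi_i|v_i\rangle\langle v_i|$, with $\|v_i\|=1$ and $0\le\xi_i\le\omega/2$. Let $g_i=\zeta_iv_i/\sqrt2$ with $\omega_i=2\xi_i$, and set
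\begin{equation*}
O_i=\Ex\,e^{\|g_i\|^2/2}D(g_i).
\end{equation*}
This operator conserves photon number and equals $T_i$ on one photon. It obeys $O_i\ge1-\omega-\omega e^{1/4}>0$. By Eqs.~(\ref{char}) and (\ref{test}), the trace is at most
\begin{equation}
\Ex\,e^{(\|g\|^2-\|h\|^2)/2}\prod_i\big|1-|\langle\psi_i|h_i\rangle|^2\big|,
\label{mean}
\end{equation}
where $h=g+\tau$ and $\tau=E^\dagger g$.

Put $y_i=|\langle\psi_i|v_i\rangle|^2/2\le1/2$ and reweight the law of $\zeta_i$ by $1-y_i|\zeta_i|^2$. This preserves independence and does not increase $\omega_i$. The normalization factor is $\prod_i\langle\psi_i|T_i|\psi_i\rangle$.

After division by the weight, the $i$th factor in Eq.~(\ref{mean}) is $|1-l_i-r_i|$, where
\begin{equation*}
l_i=\frac{2\,\mathrm{Re}\,\langle g_i|\psi_i\rangle\langle\psi_i|\tau_i\rangle}{1-y_i},
\end{equation*}
$|l_i|\le3\|\tau_i\|$ and $0\le r_i\le2\|\tau_i\|^2$. Its logarithm is at most $-l_i+13\|\tau_i\|^2$. To see this, use $\ln|1-z|\le-z+z^2/2$ if $\|\tau_i\|\le1$, and $\ln|1-z|\le|z|$ otherwise. The whole exponent is thus at most
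\begin{equation*}
-\mathrm{Re}\,\langle g|GE^\dagger g\rangle+13\|E^\dagger g\|^2,
\end{equation*}
where $G=\bigoplus_i[1+2|\psi_i\rangle\langle\psi_i|/(1-y_i)]$ has norm at most $5$. This is a Hermitian form $\zeta^\dagger A\zeta$ with $\|A\|\le31$. By Eq.~(\ref{E}), both $\|A\|_F^2$ and $\sum_i|A_{ii}|$ are at most $C\Delta$. Equation~(\ref{hw}) and Lemma~1 give the claim. $\square$

The phase of $V_i$ does not affect the statement of Lemma~2. Write $V_i=e^{iH_i}$ up to a phase, where $H_i$ has eigenvalues $\pm\vartheta_i$ and $0\le\vartheta_i\le\pi/2$. Put qubit 1 in $|0\rangle$, so that $U$ acts trivially. Put each other qubit in an equal superposition $\psi_i$ of the eigenvectors of $H_i$. With $T_1=1$ and $T_i=1-\frac\omega2(1-|\psi_i\rangle\langle\psi_i|)$, Lemma~2 gives
$e^{-\ell}\le e^{C\ell}\prod_{i\ge2}(1-\frac\omega2\sin^2\vartheta_i)$. Hence
\begin{equation}
\sum_{i\ge2}\vartheta_i^2\le C\ell .
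\label{angles}
\end{equation}

{\it Continuation to complex inputs:}
Let $m=n-1$ and
\begin{equation*}
|\psi(z)\rangle=e^{iz\sigma_y}|1\rangle=\sin z\,|0\rangle+\cos z\,|1\rangle .
\end{equation*}
With $|\Psi_a(z)\rangle=|a\rangle|\psi(z)\rangle^{\otimes m}$ for $a=0,1$, define
\begin{equation*}
f(z)=\frac1p\langle\Psi_1(\bar z)|\,\cE\big(|\Psi_1(z)\rangle\langle\Psi_0(\bar z)|\big)\,|\Psi_0(z)\rangle .
\end{equation*}
This is a trigonometric polynomial $\sum_kf_ke^{2ikz}$. For real $z$, Eq.~(\ref{def}) implies
\begin{equation}
|f(z)-1-\kappa\cos^{2m}z|\le\epsilon .
\label{real}
\end{equation}

Now let $|\mathrm{Im}\,z|\le y_0:=\omega/8$. Put $\psi=\psi(z)$, $\psi'=\psi(\bar z)$ and $T=e^{2\sigma_y\mathrm{Im}\,z}$. Then $T\psi=\psi'$ and $\langle\psi'|\psi\rangle=1$. The Cauchy--Schwarz inequality gives $|\psi'\rangle\langle\psi'|\le T$ and $|\psi\rangle\langle\psi|\le T^{-1}$. Both matrices satisfy the hypothesis of Lemma~2. Applying Cauchy--Schwarz to the sum over Kraus operators of $\cE$, and then Lemma~2 twice with $T_1=1$, we obtain
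\begin{equation*}
p^2|f|^2\le e^{C\ell}\prod_{i\ge2}\langle\psi|V_i^\dagger TV_i|\psi\rangle\langle\psi'|V_i^\dagger T^{-1}V_i|\psi'\rangle .
\end{equation*}
The two factors for qubit $i$ are $1\mp2\,\mathrm{Im}\langle\psi'|H_i|\psi\rangle+O(\vartheta_i^2)$. Their linear terms cancel in the product. By Eq.~(\ref{angles}) and $1/p\le e^\ell$,
\begin{equation*}
|f(z)|\le S:=e^{C\ell}\qquad\text{for }|\mathrm{Im}\,z|\le y_0 .
\end{equation*}

The function $S-f$ has nonnegative real part in this strip. At $z=\pi/2$ its real part is at most $\Gamma:=S-1+\epsilon$. Map the strip conformally to a disc centered at this point. The Borel--Carath\'eodory inequality and periodicity give $|f(z)-f(\pi/2)|\le C\Gamma$ for $|\mathrm{Im}\,z|\le y_0/2$. Shifting the contour of the Fourier integral yields
\begin{equation}
|f_k|\le C\Gamma e^{-y_0|k|}\qquad(k\ne0).
\label{decay}
\end{equation}

The Fourier coefficients of $\cos^{2m}z$ are $4^{-m}\binom{2m}{m+k}$. For integers $0\le j\le m/8$, those with $k\ge2j$ sum to at least $e^{-32j^2/m}/15$ \cite{tail}. We isolate this tail with the identity minus the de la Vall\'ee Poussin operator. This operation has norm at most $4$ in the supremum norm. Its Fourier multipliers lie in $[0,1]$, vanish for $|k|\le j$ and equal one for $|k|\ge2j$. Applying it to the difference in Eq.~(\ref{real}), evaluating at $z=0$ and using Eq.~(\ref{decay}) gives
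\begin{equation}
\frac{|\kappa|}{15}e^{-32j^2/m}\le4\epsilon+C\Gamma e^{-y_0j}
\label{last}
\end{equation}
for $1\le j\le m/8$. The case $j=0$ follows from $|\kappa|-2\epsilon\le|f(0)-f(\pi/2)|\le C\Gamma$.

Take $j=\lfloor cK\rfloor$. Since $n\le2m$, a small enough $c$ ensures $j\le m/8$ and
\begin{equation*}
32j^2/m\le\tfrac12\min\{y_0j,\ln(\varphi/\epsilon)\}.
\end{equation*}
As $|\kappa|\ge2\varphi/\pi$, the left side of Eq.~(\ref{last}) is at least $c\sqrt{\varphi\epsilon}$. It is therefore at least $8\epsilon$ once $\epsilon/\varphi$ is below an absolute constant. Absorbing the term $4\epsilon$ leaves $\Gamma\ge c\varphi e^{y_0j/2}$, that is,
\begin{equation*}
[p(1-\epsilon)]^{-C}-1+\epsilon\ge c\varphi e^{cK}.
\end{equation*}
Lowering the allowed ratio $\epsilon/\varphi$ once more absorbs both occurrences of $\epsilon$. Thus $p^{-C}\ge1+c\varphi e^{cK}\ge(1+\varphi e^{cK})^c$, where $c\le1$. This completes the proof of Theorem~2.

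{\it Conclusions:}
The vacuum-ancilla curve (\ref{p0}) is not the limit of post-selected linear optics at any nonzero phase. One additional photon lifts its entire plateau to at least $9/64$. With arbitrary ancillas, the optimal failure probability is linear in a small phase. For many qubits at fixed phase, no ancilla prevents an exact gate from being exponentially unlikely. A small constant error changes the optimum to $e^{-\Theta(\sqrt n)}$, and $O(\sqrt n)$ single photons attain this scaling.

The constants in Theorem~2 have not been optimized, so the many-qubit gain is asymptotic. The entangled probes are demanding resources, whereas the gate with one ancilla needs only three photons in total. The exact value of $\popt(2,\varphi,0)$ remains open, as does the question of whether subexponential decay is possible with vacuum ancillas.

\end{document}
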